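\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
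\newcommand{\an}{\mathrm{an}}
\newcommand{\git}{/\!\!/}

\title[Moduli of supergroup bundles]{Moduli spaces of supergroup bundles are not projected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex affine algebraic supergroup with connected reductive even part. We prove that the moduli superspace of stable $G$-bundles on a curve of genus at least $3$ has no holomorphic projection onto the ordinary moduli space, unless the bracket of any two odd elements of $\operatorname{Lie}(G)$ is zero. The same holds for Higgs bundles and for representations of surface groups. In particular, these superspaces are not split. For character supervarieties of free groups we determine all Zariski open sets of good representations over which a projection exists.
\end{abstract}

\maketitle

\section{Introduction---basic notions and main theorems}\label{SI}

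The base field is $\CC$. Superalgebras $R=R_0\oplus R_1$ are supercommutative and finitely generated. In this section we explain the splitting problem for moduli of supergroup bundles and state our two main theorems.

\subsection{The splitting problem}\label{SSproblem}
A complex supermanifold is \emph{split} if its structure sheaf is the exterior algebra of a vector bundle. It is \emph{projected} if it retracts holomorphically onto its underlying manifold. Split supermanifolds are projected. In the smooth category every supermanifold is split \cite{Ba}, while in the holomorphic category there are obstructions \cite{Gr,Man}.

Donagi and Witten \cite{DW} proved that the moduli space of super Riemann surfaces of genus at least $5$ is not projected. Donagi and Ott \cite{DO} treated Ramond punctures, and Corr\^ea, Donagi and Noja \cite{CDN} reached every genus at least $3$. We answer the corresponding question in gauge theory, where the curve is fixed and the odd moduli come from the structure group.

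Let $G$ be an affine algebraic supergroup whose underlying algebraic group $K=G_{\mathrm{ev}}$ is connected and reductive. Examples are $\mathrm{GL}(m|n)$, $\mathrm{Q}(n)$, $\mathrm{P}(n)$ and the identity component of $\mathrm{OSp}(m|2n)$. We write
\[
\g=\operatorname{Lie}(G)=\fk\oplus\g_1 ,
\]
and denote the center of $K$ by $Z$. We consider two kinds of \emph{$G$-objects} over a superalgebra $R$.

\begin{itemize}
\item[(B)] Fix a smooth connected projective curve $C$ of genus $g\ge2$ and a topological type $\delta\in\pi_1(K)$. A $G$-object is an \'etale locally trivial $G$-torsor on $C\times\Spec R$. A $K$-bundle on $C$ is called \emph{good} if it is stable of type $\delta$ and has automorphism group $Z$; such bundles are also called regularly stable.
\item[(F)] Fix a free group $F_r$ of rank $r\ge2$. A $G$-object is an element of $\Hom(F_r,G(R))=G(R)^r$, and isomorphisms are conjugations by $G(R)$. A representation $F_r\to K$ is called \emph{good} if its image lies in no proper parabolic subgroup and has centralizer $Z$.
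\end{itemize}

In both cases the good $K$-objects have a smooth moduli variety $M$. Reducing a $G$-object modulo the ideal $(R_1)$ gives a family of $K$-objects. Let $M^\circ\subset M$ be Zariski open. We say that the $G$-object \emph{lies over} $M^\circ$ if all members of this family are good and have their classes in $M^\circ$.

A morphism from $\Spec R$ to an ordinary scheme is the same as a morphism from $\Spec R_0$. This leads to the following formulation.

\begin{definition}\label{Dproj}
An \emph{algebraic projection over} $M^\circ$ assigns a morphism $\pi(x):\Spec R_0\to M^\circ$ to every $R$ and every $G$-object $x$ over $R$ lying over $M^\circ$, subject to two conditions.
\begin{itemize}
\item[(P1)] $\pi(x)$ depends only on the isomorphism class of $x$, and is compatible with base change along superalgebra maps $R\to R'$.
\item[(P2)] If $R_1=0$, then $\pi(x)$ is the classifying morphism of $x$.
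\end{itemize}
A \emph{holomorphic projection} is defined in the same way, with morphisms of complex spaces $(\Spec R_0)^{\an}\to (M^\circ)^{\an}$.
\end{definition}

A retraction of the moduli superstack onto its underlying ordinary stack gives a projection in this sense. So does a retraction onto $M^\circ$ of a fine or coarse moduli superspace, whenever one exists. The non-existence statements below therefore apply to each of these models.

\subsection{The first main theorem}

\begin{theorem}\label{TB}
In case \textup{(B)}, assume that $g\ge3$, or that $g=2$ and $\fk$ has no ideal isomorphic to $\mathfrak{sl}_2$. Let $M^\circ$ be $M$ or, more generally, an open subset of $M$ whose complement has codimension at least $2$. The following are equivalent:
\begin{itemize}
\item[(a)] there is an algebraic projection over $M^\circ$;
\item[(b)] there is a holomorphic projection over $M^\circ$;
\item[(c)] $[\g_1,\g_1]=0$.
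\end{itemize}
\end{theorem}

\begin{example}
Let $g\ge3$ and $m,n\ge1$.

(1) For $G=\mathrm{GL}(m|n)$ the objects are super vector bundles, and $M$ parametrizes pairs $(E_0,E_1)$ of stable bundles of ranks $m$ and $n$. There is no holomorphic projection, whatever the degrees are. When the slopes agree, we may remove the locus $E_0\simeq E_1$, which is empty or has codimension $m^2(g-1)+1$. The remaining objects have no odd infinitesimal automorphisms, and still there is no projection.

(2) For $G=\mathrm{OSp}(1|2n)$ there is no holomorphic projection onto the moduli space of good symplectic bundles. Here odd infinitesimal automorphisms are absent from the outset, since a stable symplectic bundle has no non-zero section.
\end{example}

A \emph{$G$-Higgs bundle} is a $G$-torsor together with an even section of its adjoint bundle twisted by $\Omega_C$. The $K$-Higgs bundles with good underlying bundle are parametrized by $T^*M$, and Definition \ref{Dproj} applies to them.

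\begin{corollary}
Under the genus assumption of Theorem \ref{TB}, if $[\g_1,\g_1]\neq0$, then $G$-Higgs bundles admit no holomorphic projection over $T^*M$.
\end{corollary}

Indeed, one could apply such a projection to torsors with zero Higgs field and compose with $T^*M\to M$. This would give a holomorphic projection for bundles.

\subsection{The second main theorem}
For free groups we can treat every open set. Define
\[
\fr=\{\,v\in\g_1\mid [v,\g_1]=0\,\}.
\]
This is a $K$-stable ideal of $\g$. It equals $\g_1$ exactly when $[\g_1,\g_1]=0$.

\begin{theorem}\label{TF}
In case \textup{(F)}, let $M^\circ\subset M$ be any non-empty Zariski open subset, and let $U\subset K^r$ be its inverse image. Let $D$ be the union of those irreducible components of $K^r\setminus U$ which have codimension one in $K^r$. The following are equivalent:
\begin{itemize}
\item[(a)] there is an algebraic projection over $M^\circ$;
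\item[(b)] there is a holomorphic projection over $M^\circ$;
\item[(c)] no representation in $K^r\setminus D$ fixes a non-zero vector of $\g_1/\fr$.
\end{itemize}
\end{theorem}

Condition (c) involves representations which need not belong to $U$ and need not be irreducible.

Good representations and projections are defined for any finitely generated group $\Gamma$ as they are for $F_r$. The role of $M$ is then played by the open subscheme $M_\Gamma\subset\Hom(\Gamma,K)\git K$ of good classes.

\begin{corollary}\label{CF}
Suppose that a finitely generated group $\Gamma$ surjects onto $F_r$, where $r\ge3$, or $r=2$ and $\fk$ has no ideal isomorphic to $\mathfrak{sl}_2$. Then representations of $\Gamma$ in $G$ admit a holomorphic projection over $M_\Gamma$ if and only if $[\g_1,\g_1]=0$. This applies to $F_r$ and to the fundamental group of a closed orientable surface of genus $r$.
\end{corollary}

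\begin{example}\label{EOSp}
Let $G=\mathrm{OSp}(1|2)$, so that $K=\mathrm{SL}_2$, $\g_1=\CC^2$ and $\fr=0$. For $r\ge3$ there is no holomorphic projection over $M$. There is an algebraic one over the open set $\tr\rho_1\ne2$, because such a matrix $\rho_1$ fixes no non-zero vector. For $r=2$ the reducible pairs form the hypersurface $\tr(\rho_1\rho_2\rho_1^{-1}\rho_2^{-1})=2$. So Theorem \ref{TF} gives a projection over all of $M$, and the restriction on $\fk$ in Corollary \ref{CF} cannot be dropped.
\end{example}

\subsection{Organization of the paper and further remarks}
Section \ref{SP} collects the known facts that we use. In Section \ref{SC} we describe both kinds of objects by cocycles and state Proposition \ref{PK}, which is proved in Section \ref{SPK}. It says that a projection forces a cup product to vanish, even at points outside the domain of the projection. Theorems \ref{TB} and \ref{TF} are proved in Sections \ref{STB} and \ref{STF}.

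\begin{rem}
(1) Moduli of supergroup connections and bundles have been described in particular cases: flat connections on a torus in \cite{MP}, the super-Teichm\"uller space of $\mathrm{OSp}(1|2)$ in \cite{PZ}, and $\mathrm{GL}(1|1)$-bundles and Higgs bundles in \cite{Ze}. We know of no earlier determination of whether the spaces in our theorems are projected, and of no published conjecture predicting the answer. For the splitting problem on homogeneous superspaces see \cite{Man,Vi}.

(2) Like \cite{DW,DW2}, we find the obstruction in second order in the odd variables. We detect it by extending sections across the locus of objects that are not good.

(3) For bundles and for closed surface groups, our results leave undecided the case where the genus is $2$ and $\fk$ has an ideal $\mathfrak{sl}_2$.
\end{rem}

\section{Preliminaries}\label{SP}

\subsection{Supergroups}\label{SSG}

\begin{lemma}\label{Lgr}
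Let $B$ and $B'$ be exterior algebras of finitely generated modules over commutative algebras, and let $J$ and $J'$ be the ideals generated by the odd elements. A superalgebra map $B\to B'$ which induces isomorphisms $B/J\to B'/J'$ and $J/J^2\to J'/J'^2$ is an isomorphism.
\end{lemma}

\begin{proof}
The graded algebra associated with the $J$-adic filtration is $\wedge_{B/J}(J/J^2)$, and likewise for $B'$. So the associated graded map is bijective. Both filtrations are finite.
\end{proof}

We need the following facts; see \cite{CF,Mas}. Affine algebraic supergroups are equivalent, through $G\mapsto(K,\g)$, to Harish-Chandra pairs, and $\cO(G)$ is isomorphic to $\cO(K)\otimes\wedge(\g_1^*)$. For a nilpotent super-ideal $I\subset R$ there is a natural bijection
\[
\exp:(I\otimes\g)_0\longrightarrow\operatorname{Ker}\bigl(G(R)\to G(R/I)\bigr),
\]
which is compatible with conjugation and satisfies the Baker--Campbell--Hausdorff formula. Our sign convention is $[\theta a,\eta b]=-\theta\eta[a,b]$ for odd $\theta,\eta\in R$ and odd $a,b\in\g$.

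Lemma \ref{Lgr} shows that every element of $G(R)$ has a unique expression
\begin{equation}\label{Edec}
\exp(\xi)\,h,\qquad \xi\in R_1\otimes\g_1,\quad h\in K(R_0).
\end{equation}

Let $\overline G$ be the supergroup with Harish-Chandra pair $(K,\g/\fr)$. The homomorphism $G\to\overline G$ is the identity on $K$. By extension of the structure group, a projection for $\overline G$ gives a projection for $G$.

Suppose that $[\g_1,\g_1]=0$. Then $\overline G(R)=K(R_0)$, so a $\overline G$-object over $R$ is a family of $K$-objects over $R_0$. Its classifying morphism defines an algebraic projection. This proves (c)$\Rightarrow$(a) in Theorem \ref{TB} and the ``if'' part of Corollary \ref{CF}. In both theorems, (a)$\Rightarrow$(b) is clear.

\subsection{Moduli of $K$-objects}\label{SSM}
Write $\fk=\mathfrak z\oplus\fs$, where $\mathfrak z$ is the center and $\fs=[\fk,\fk]$. For a $K$-bundle $P$ and a $K$-module $V$, let $V^P$ be the associated vector bundle.

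For case (B) we refer to \cite{Ra,Fa,BH}. The stack $\Bun_K$ is smooth of dimension $(g-1)\dim K$, with connected components $\Bun_K^\delta$ indexed by $\delta\in\pi_1(K)$. Each component contains a bundle induced from a maximal torus. A bundle is stable (resp., semistable) if every reduction $E$ to a maximal proper parabolic subgroup $Q$ satisfies $\deg\mathfrak q^E<0$ (resp., $\le0$). The automorphism group of a stable bundle is finite modulo $Z$. The good bundles form an open substack, which is a $Z$-gerbe over $M$, and the tangent space of $M$ at $P$ is $H^1(C,\fk^P)$. If $P$ is semistable, then $\fk^P$ is semistable of degree zero \cite{RR}.

For case (F) we refer to \cite{JM,Ri,Si}. If the image of $\rho\in K^r$ lies in no proper parabolic subgroup, then its centralizer is finite modulo $Z$. The good representations form a non-empty open set. It is a principal $K/Z$-bundle over the open subset $M\subset K^r\git K$, and the tangent space of $M$ at $\rho$ is $H^1(F_r,\fk)$. The orbit of $\rho$ is closed if and only if the Zariski closure of its image is reductive.

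We also recall some facts on centralizers; see \cite{CM}. Up to conjugacy, only finitely many subgroups occur as centralizers of semisimple elements of $K$, or of semisimple or nilpotent elements of $\fs$. The conjugacy class of a non-central semisimple element has dimension at least $2$. A non-zero adjoint orbit in a simple Lie algebra has dimension $2$ in the case of $\mathfrak{sl}_2$, and dimension at least $4$ otherwise.

\subsection{Reflexive modules}

\begin{lemma}\label{Lref}
Let $S=\Spec A$ be a smooth irreducible variety.
\begin{itemize}
\item[(1)] Suppose that a map $F^0\to F^1$ of finitely generated projective $A$-modules is injective on fibers outside a closed subset of codimension at least $3$. Then its cokernel is reflexive.
\item[(2)] Let $\cH$ be a finitely generated reflexive $A$-module, and let $U\subset S$ be open with complement of codimension at least $2$. Then every section of $\cH^{\an}$ over $U^{\an}$ extends uniquely to $S^{\an}$.
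\end{itemize}
\end{lemma}

\begin{proof}
(1) The map is injective, so the cokernel has projective dimension at most one. It is free at primes of height at most $2$. At all other primes it has depth at least $2$, by the Auslander--Buchsbaum formula. Hence it is reflexive by \cite[Proposition 1.4.1]{BrH}.

(2) Dualizing a presentation of $\cH^*$ exhibits $\cH$ as the kernel of a map of free modules of finite rank. Now apply the Riemann--Hartogs extension theorem to the coordinates of the section.
\end{proof}

\section{Passing to cocycles}\label{SC}

\subsection{A common description of the two cases}
Let $S=\Spec A$ be a smooth irreducible variety, and fix a family of $K$-objects over $S$. We attach to it two Lie superalgebras over $A$ and two homomorphisms
\[
p,q:\fa\longrightarrow\fb .
\]

In case (B) the family is a $K$-torsor $P$ on $C\times S$. Choose an affine open cover $C=C_1\cup C_2$, with intersection $C_{12}$, and put
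\[
\fa=\Gamma(C_1\times S,\g^P)\oplus\Gamma(C_2\times S,\g^P),\qquad
\fb=\Gamma(C_{12}\times S,\g^P).
\]
The maps $p$ and $q$ restrict the first and the second component, respectively.

In case (F) the family is an element $\rho=(\rho_i)\in K(A)^r$. Put
\[
\fa=A\otimes\g,\qquad \fb=\fa^r,\qquad p(a)=(a,\dots,a),\qquad q(a)=(\Ad(\rho_i)a)_i .
\]

In both cases let $d=p-q$ and
\[
\cH=\operatorname{Coker}(d:\fa_0\to\fb_0).
\]
This is a finitely generated $A$-module; in case (B) it is $H^1(C\times S,\fk^P)$.

Let $s\in S$ be a closed point with maximal ideal $\fm$. The complex $\fa/\fm\fa\to\fb/\fm\fb$ computes the cohomology of $C$, or of $F_r$, with coefficients in $\g$ twisted by the object at $s$. We denote these groups by $H^i_s(\g)=H^i_s(\fk)\oplus H^i_s(\g_1)$. In particular $H^1_s(\fk)=\cH/\fm\cH$. The bracket gives a cup product
\begin{equation}\label{Ecup}
H^0_s(\g_1)\times H^1_s(\g_1)\longrightarrow H^1_s(\fk),\qquad (a,b)\mapsto[p(a),b].
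\end{equation}

\subsection{Objects defined by cocycles}
Let $N$ be a finite-dimensional local superalgebra with maximal ideal $\mathfrak n$. An element $X\in(\mathfrak n\otimes\fb)_0$ defines a $G$-object $x(X)$ over $N\otimes A$, as follows.

In case (B), take the $G$-torsor induced from $P$ and extend scalars to $N\otimes A$. Over $C_{12}$ it has the automorphism $\exp X$. Use this automorphism to glue its restrictions to $C_1$ and $C_2$. In case (F), write $X=(X_i)$ and put $x(X)=(\exp(X_i)\rho_i)_i$.

The construction commutes with $A$-superalgebra maps $N\otimes A\to N'\otimes A$ that send $\mathfrak n$ into $\mathfrak n'\otimes A$. Changing the identifications over $C_1$ and $C_2$ in case (B), or conjugating in case (F), we obtain
\begin{equation}\label{Egauge}
x(X)\simeq x(X')\quad\text{if}\quad \exp X'=\exp(pY)\exp(X)\exp(-qY)
\end{equation}
for some $Y\in(\mathfrak n\otimes\fa)_0$.

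Let $U\subset S$ be an open set over which the family is good, and let $f:U\to M$ be the classifying morphism. The description of the tangent spaces in Section \ref{SSM} gives the Kodaira--Spencer isomorphism
\begin{equation}\label{EKS}
\cH|_U\simeq f^*T_M .
\end{equation}
It is characterized as follows. For $w\in\fb_0$ and an even variable $\varepsilon$ with $\varepsilon^2=0$, the ordinary first-order deformation $x(\varepsilon w)$ is classified over $U$ by $f+\varepsilon[w]$, where $[w]$ is the class of $w$ in $\cH$.

\begin{prop}\label{PK}
Suppose that the family lies over $M^\circ$ on an open subset $U\subset S$. Assume that
\begin{itemize}
\item[(i)] $S\setminus U$ has codimension at least $2$,
\item[(ii)] $\cH$ is reflexive, and
\item[(iii)] there is a holomorphic projection $\pi$ over $M^\circ$.
\end{itemize}
Then the product \eqref{Ecup} vanishes at every closed point $s\in S$.
\end{prop}

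\section{Proof of Proposition \ref{PK}}\label{SPK}

We write one object in two ways and evaluate $\pi$ on both expressions. The proof has three steps.

By (P1) we may apply $\pi$ on affine open subsets of $U$ and glue. Thus $\pi(x(X))$ is a morphism $U^{\an}\times\Spec N_0\to M^{\an}$, and it extends $f$ by (P1) and (P2). In every case below $N_0=\CC\oplus V$ with $V^2=0$. Such an extension of $f$ is given by an element of $V\otimes\Gamma(U^{\an},f^*T_M)$. We regard it as an element of $V\otimes\Gamma(U^{\an},\cH^{\an})$ by means of \eqref{EKS}.

\subsection{Step 1}
Fix $s$, with maximal ideal $\fm$, and take classes in $H^0_s(\g_1)$ and $H^1_s(\g_1)$. Lift them to $a\in\fa_1$ and $b\in\fb_1$. Since $da$ vanishes at $s$, we can write
\begin{equation}\label{Eda}
da=\sum_{i=1}^n t_ic_i,\qquad t_i\in\fm,\quad c_i\in\fb_1 .
\end{equation}
Put
\[
w=\tfrac12\,[pa+qa,\,b]\in\fb_0 .
\]
We have $pa\equiv qa$ modulo $\fm\fb$. So the image of $[w]$ in $\cH/\fm\cH$ is the product of the two given classes.

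Let $\theta,\eta$ be odd variables. Over $\wedge(\theta,\eta)\otimes A$, the Baker--Campbell--Hausdorff formula gives
\begin{align*}
&\exp(\theta\,pa)\exp(\eta b+\theta\eta w)\exp(-\theta\,qa)\\
&\qquad=\exp\bigl(\theta\,da+\eta b+\theta\eta w+\tfrac12[\theta(pa+qa),\eta b]\bigr)
=\exp(\theta\,da+\eta b).
\end{align*}
By \eqref{Egauge},
\begin{equation}\label{Etwo}
x(\eta b+\theta\eta w)\simeq x(\theta\,da+\eta b).
\end{equation}

\subsection{Step 2}
To evaluate $\pi$ on the left side of \eqref{Etwo}, let $N$ be generated by an even element $\varepsilon$ and an odd element $\eta$, with $\varepsilon^2=\varepsilon\eta=0$. The map $N\to\CC[\varepsilon]/(\varepsilon^2)$ which kills $\eta$ is an isomorphism on even parts. Hence (P1) and (P2) give
\[
\pi\bigl(x(\eta b+\varepsilon w)\bigr)=\pi\bigl(x(\varepsilon w)\bigr)=f+\varepsilon[w].
\]
Base change along $N\to\wedge(\theta,\eta)$, $\varepsilon\mapsto\theta\eta$, $\eta\mapsto\eta$, yields
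\begin{equation}\label{Eleft}
\pi\bigl(x(\eta b+\theta\eta w)\bigr)=f+\theta\eta\,[w].
\end{equation}

For the right side, let $N$ be the quotient of $\wedge(\theta_1,\dots,\theta_n,\eta)$ by its components of degree at least $3$. There are sections $\sigma_i$ and $\sigma_{ij}$ of $\cH^{\an}$ over $U^{\an}$ such that
\[
\pi\Bigl(x\bigl(\textstyle\sum_i\theta_ic_i+\eta b\bigr)\Bigr)
=f+\sum_i\theta_i\eta\,\sigma_i+\sum_{i<j}\theta_i\theta_j\,\sigma_{ij}.
\]
Apply base change along the $A$-superalgebra map $N\otimes A\to\wedge(\theta,\eta)\otimes A$ given by $\theta_i\mapsto t_i\theta$ and $\eta\mapsto\eta$. In view of \eqref{Eda}, we obtain
\begin{equation}\label{Eright}
\pi\bigl(x(\theta\,da+\eta b)\bigr)=f+\theta\eta\sum_i t_i\sigma_i .
\end{equation}

\subsection{Step 3}
Comparing \eqref{Etwo}, \eqref{Eleft} and \eqref{Eright}, we find
\[
[w]=\sum_i t_i\sigma_i\qquad\text{on }U^{\an}.
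\]
By (i), (ii) and Lemma \ref{Lref}\,(2), the sections $\sigma_i$ extend to $S^{\an}$, and the equality holds there too. All the $t_i$ vanish at $s$. So $[w]$ vanishes in the fiber of $\cH^{\an}$ at $s$, which is $\cH/\fm\cH$. This proves the proposition. \qed

\section{Proof of Theorem \ref{TB}}\label{STB}

It remains to prove (b)$\Rightarrow$(c). The genus assumption of the theorem is in force in this section.

\subsection{Step 1}
We need two codimension estimates. The first is well known \cite{Fa,BH}; we include it because the same count proves both.

\begin{lemma}\label{Lcodim}
In $\Bun_K^\delta$ the following hold.
\begin{itemize}
\item[(1)] The bundles which are not good form a closed subset of codimension at least $2$.
\item[(2)] The bundles $P$ with $H^0(C,\fs^P)\neq0$ form a closed subset of codimension at least $3$.
\end{itemize}
\end{lemma}

\begin{proof}
The first subset is closed by Section \ref{SSM}, and the second by semicontinuity.

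Let $L\subset K$ be a closed subgroup. The stack $\Bun_L$ is smooth, of dimension
\[
-\chi(C,\mathfrak l^E)=(g-1)\dim L-\deg\mathfrak l^E
\]
at $E$, and the morphism $\Bun_L\to\Bun_K$ is representable. So the bundles which have an $L$-reduction $E$ with $\deg\mathfrak l^E\ge e$ lie in a countable union of constructible sets of codimension at least
\begin{equation}\label{Ecount}
(g-1)\dim(K/L)+e .
\end{equation}
It suffices to cover our closed subsets by finitely many loci of this form, with the required bounds.

For a proper parabolic subgroup $Q$, the equality $\dim(K/Q)=1$ is possible only if $\fk$ has an ideal $\mathfrak{sl}_2$. Hence $(g-1)\dim(K/Q)\ge2$. By \eqref{Ecount}, the non-stable bundles have codimension at least $2$, and the non-semistable bundles have codimension at least $3$.

(1) Let $P$ be stable, with an automorphism $\gamma\notin Z$. The group $\operatorname{Aut}(P)$ is finite modulo $Z$, so $\gamma$ and all its values at points of $C$ are semisimple. Class functions of these values are constant on $C$. The values therefore lie in a single non-central conjugacy class $K/L$, and $\gamma$ defines an $L$-reduction $E$. Since $L$ is reductive, $\deg\mathfrak l^E=0$. The bound \eqref{Ecount} is at least $2(g-1)\ge2$.

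(2) We may assume that $P$ is semistable. Let $0\ne u\in H^0(C,\fs^P)$. The characteristic polynomial of $\ad u$ is constant on $C$. So the semisimple part of $\ad u$ is a fixed polynomial in $\ad u$, and the semisimple part of $u$ is again a section. We may thus assume that $u$ is everywhere semisimple or everywhere nilpotent.

The bundle $\fk^P$ is semistable of degree zero. Hence $\ad u$ has constant rank, and its kernel has degree zero. We claim that all values of $u$ lie in one adjoint orbit. If $u$ is semisimple, this holds because invariant polynomials of $u$ are constant. If $u$ is nilpotent, each value lies in the closure of the orbit of the general value, and its own orbit has the same dimension. So the claim holds in this case too.

Write this orbit as $K/L$. Then $u$ defines an $L$-reduction $E$ with $\mathfrak l^E=\operatorname{Ker}(\ad u)$, which has degree zero. By Section \ref{SSM} and the genus assumption, $(g-1)\dim(K/L)\ge4$.

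In both parts only finitely many conjugacy classes of subgroups $L$ occur.
\end{proof}

\subsection{Step 2}

\begin{lemma}\label{Lpoint}
If $[\g_1,\g_1]\ne0$, then there is a $K$-bundle $P$ of type $\delta$ for which the cup product
\[
H^0(C,\g_1^P)\times H^1(C,\g_1^P)\longrightarrow H^1(C,\fk^P)
\]
is non-zero.
\end{lemma}

\begin{proof}
Let $T\subset K$ be a maximal torus. The non-zero ideal $[\g_1,\g_1]$ of the reductive Lie algebra $\fk$ has a non-zero component of weight zero. Hence there are vectors $v,v'\in\g_1$, of opposite weights $\mu$ and $-\mu$, with $0\neq[v,v']\in\mathfrak t$.

Choose a $T$-bundle $E$ whose induced $K$-bundle has type $\delta$. Let $\mathcal L$ be the line bundle associated with $E$ and $\mu$. After interchanging $v$ and $v'$ if necessary, we have $\deg\mathcal L\ge0$.

We can arrange that $\mathcal L$ has a non-zero section $\tau$. This is clear if $\mu=0$. Otherwise take a cocharacter $\nu$ with $m=\langle\mu,\nu\rangle\neq0$. Twisting $E$ through $\nu$ by a line bundle of degree zero preserves the type, and multiplies $\mathcal L$ by the $m$th power of that line bundle. Since $\operatorname{Pic}^0(C)$ is divisible, we can make $\mathcal L$ any line bundle of its degree.

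Let $P$ be induced from $E$. The map $\tau:\mathcal L^{-1}\to\cO_C$ has torsion cokernel. So it induces a surjection $H^1(C,\mathcal L^{-1})\to H^1(C,\cO_C)$, and the target is non-zero. Choose $\beta$ with $\tau\beta\ne0$. The product of $\tau\otimes v$ and $\beta\otimes v'$ is $\tau\beta\otimes[v,v']$. This is a non-zero element of the direct summand $H^1(C,\cO_C)\otimes\mathfrak t$ of $H^1(C,\fk^P)$.
\end{proof}

\subsection{Step 3}
Assume (b), and suppose that $[\g_1,\g_1]\ne0$. Choose a smooth morphism $S\to\Bun_K^\delta$ from a smooth irreducible affine variety, such that some point $s\in S$ maps to the bundle of Lemma \ref{Lpoint}. Let $U\subset S$ be the open set lying over $M^\circ$.

Pulling back along a smooth morphism does not decrease codimension. So Lemma \ref{Lcodim}\,(1) and the assumption on $M^\circ$ give condition (i) of Proposition \ref{PK}.

Let $P$ now denote the family on $C\times S$. Then
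\[
\cH=\bigl(A\otimes H^1(C,\cO_C)\otimes\mathfrak z\bigr)\oplus H^1(C\times S,\fs^P).
\]
By cohomology and base change, there is a complex $F^0\to F^1$ of finitely generated projective $A$-modules which computes the cohomology of $\fs^P$ after every base change. By Lemma \ref{Lcodim}\,(2), it is injective on fibers outside codimension $3$. Lemma \ref{Lref}\,(1) gives condition (ii).

Proposition \ref{PK} now says that the cup product vanishes at $s$. This contradicts Lemma \ref{Lpoint}, and the theorem is proved. \qed

\section{Proof of Theorem \ref{TF}}\label{STF}

Put $S=K^r\setminus D$, and equip it with the tautological family. The analogue of \eqref{Ecount} is elementary here. The tuples contained in some conjugate of a closed subgroup $L$ form the image of $K\times^L L^r$. This is a constructible subset of $K^r$ of codimension at least
\begin{equation}\label{EcountF}
(r-1)\dim(K/L).
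\end{equation}

\subsection{Step 1}

\begin{lemma}\label{LS}
\textup{(1)} $S$ is the non-vanishing locus of a $K$-invariant regular function on $K^r$. In particular, $S=\Spec A$ is affine and contains the closure in $K^r$ of each of its orbits.

\textup{(2)} The $A$-module $\cH$ is reflexive.
\end{lemma}

\begin{proof}
(1) Since $K$ is connected, each component of $D$ is $K$-stable. We use two standard facts \cite{KSS}: the Picard group of a connected linear algebraic group is finite, and every unit on a product of irreducible varieties is a product of units on the factors.

By the first fact, a positive multiple of $D$ is the divisor of a regular function $\phi$. By the second, $K$ acts on $\phi$ through a character. This character is trivial on $Z$, which acts trivially on $K^r$, and it is trivial on $[K,K]$. So $\phi$ is invariant.

(2) The module $\cH$ is the direct sum of $A\otimes\mathfrak z^r$ and the cokernel of $d:A\otimes\fs\to A\otimes\fs^r$. By Lemma \ref{Lref}\,(1), it suffices to show that the $\rho\in S$ which fix a non-zero vector $u\in\fs$ have codimension at least $3$.

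We may assume that $u$ lies in one simple ideal $\fs'$, and that it is semisimple or nilpotent. By \eqref{EcountF} and Section \ref{SSM}, the codimension is at least $4$, unless $r=2$ and $\fs'\simeq\mathfrak{sl}_2$.

In that case the image of $\rho$ in the corresponding quotient $\mathrm{PGL}_2$ of $K$ lies in a Borel subgroup. The pairs with this property form a hypersurface in $K^2$. It is defined by requiring the commutator of their lifts to $\mathrm{SL}_2$ to have trace $2$. This hypersurface contains no good representation. So it is contained in $D$ and does not meet $S$.
\end{proof}

\subsection{Step 2}
We prove (b)$\Rightarrow$(c). By the definition of $D$, the set $S\setminus U$ has codimension at least $2$. By Lemma \ref{LS} and Proposition \ref{PK}, the product \eqref{Ecup} vanishes at every point of $S$.

Choose a $K$-stable complement $W$ of $\fr$ in $\g_1$. Suppose that some $\rho\in S$ fixes a non-zero vector of $W$. This is a closed and conjugation-invariant condition on $\rho$. By Lemma \ref{LS}\,(1) we may therefore assume that the orbit of $\rho$ is closed in $K^r$. Then $\fk$ and $\g_1$ are semisimple $F_r$-modules.

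Let $0\neq a\in W$ be fixed by $\rho$. The map $[a,-]:\g_1\to\fk$ is $F_r$-linear, and its image $V$ is non-zero because $a\notin\fr$. By semisimplicity, the image of the induced map $H^1(F_r,\g_1)\to H^1(F_r,\fk)$ is isomorphic to $H^1(F_r,V)$. But
\[
\dim H^1(F_r,V)\ge(r-1)\dim V>0 .
\]
This contradicts the vanishing of \eqref{Ecup}.

\subsection{Step 3}
We prove (c)$\Rightarrow$(a). By Section \ref{SSG} we may replace $G$ with $\overline G$. So we assume that no $\rho\in S$ fixes a non-zero vector of $\g_1$.

We shall show that the part of $G^r$ over $S$ is induced from a superscheme with a $K$-action. For affine torsors, a reduction of this kind is due to Masuoka, Oe and Takahashi \cite{MOT}, who also verify an isomorphism with an induced object on associated graded algebras. Our action has even stabilizers, so we construct the required slice directly.

By assumption, the $K$-equivariant map
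\[
d:A\otimes\g_1\longrightarrow A\otimes\g_1^r
\]
is injective on every fiber. It therefore has an $A$-linear retraction. Applying the Reynolds operator of $K$, we may take the retraction to be equivariant. Its kernel $E$ is a $K$-stable projective complement to the image of $d$.

Using \eqref{Edec}, define superschemes $\mathsf Y\subset\mathsf S\subset G^r$ by
\begin{align*}
\mathsf S(R)&=\{\,(\exp(\xi_i)\rho_i)_i\mid \rho\in S(R_0),\ \xi\in R_1\otimes\g_1^r\,\},\\
\mathsf Y(R)&=\{\,(\exp(\xi_i)\rho_i)_i\mid \rho\in S(R_0),\ \xi\in R_1\otimes_AE\,\},
\end{align*}
where $R$ is an $A$-algebra through $\rho$. The superscheme $\mathsf S$ is the open part of $G^r$ over $S$, and it is stable under conjugation by $G$. The superscheme $\mathsf Y$ is stable under conjugation by $K$. Consider the natural map
\[
\Phi:(R_1\otimes\g_1)\times\mathsf Y(R)\longrightarrow\mathsf S(R),\qquad
(\zeta,y)\mapsto\exp(\zeta)\,y\,\exp(-\zeta).
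\]
Its source and target are represented by exterior algebras over $A$. If $R_1^2=0$, then
\[
\exp(\zeta)\exp(\xi_i)\rho_i\exp(-\zeta)=\exp\bigl(\xi_i+\zeta-\Ad(\rho_i)\zeta\bigr)\rho_i .
\]
Thus $\Phi$ is the identity on $S$, and its odd linear part is the isomorphism $(\zeta,\xi)\mapsto d\zeta+\xi$. By Lemma \ref{Lgr}, $\Phi$ is an isomorphism.

Let $x$ be a $G$-object over $R$ which lies over $M^\circ$. Then $x\in\mathsf S(R)$, so we can write uniquely
\[
x=\Phi(\zeta,y),\qquad y=(\exp(\xi_i)\rho_i)_i .
\]
Define $\pi(x)$ to be the image of $\rho\in S(R_0)$ in $K^r\git K$. Modulo $(R_1)$ we have $\rho=x$, so $\pi(x)$ takes values in $M^\circ$. The construction is natural in $R$ and satisfies (P2).

It remains to check invariance under conjugation. Given $\gamma\in G(R)$, use \eqref{Edec} to write $\gamma\exp(\zeta)=\exp(\zeta')h$ with $h\in K(R_0)$. Then
\[
\gamma x\gamma^{-1}=\Phi(\zeta',hyh^{-1}).
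\]
So $\rho$ is replaced by $h\rho h^{-1}$, which has the same image in $K^r\git K$. Hence $\pi$ is an algebraic projection, and Theorem \ref{TF} is proved. \qed

\subsection{Proof of Corollary \ref{CF}}
The ``if'' part was proved in Section \ref{SSG}.

For the converse, first let $\Gamma=F_r$ and $M^\circ=M$. A representation which is not good has its image either in a proper parabolic subgroup or in the centralizer of a non-central semisimple element. Under the assumptions of the corollary, \eqref{EcountF} is at least $2$ in both cases. Hence $D=\emptyset$. Condition (c) of Theorem \ref{TF}, applied to the trivial representation, gives $\g_1=\fr$.

In general, let $\varphi:\Gamma\to F_r$ be a surjection, and choose a section $\psi:F_r\to\Gamma$. Let $\pi$ be a holomorphic projection over $M_\Gamma$. Composition with $\varphi$ does not change the image of a representation, so it preserves goodness. For a representation $x$ of $F_r$ lying over $M$, put
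\[
\pi'(x)=\psi^*\circ\pi(x\circ\varphi),
\]
where $\psi^*:M_\Gamma\to K^r\git K$ is restriction along $\psi$. Since $\varphi\psi=\mathrm{id}$, the map $\pi'(x)$ reduces to the classifying morphism modulo $(R_1)$. In particular it takes values in $M$. Thus $\pi'$ is a holomorphic projection for $F_r$, and $[\g_1,\g_1]=0$ by the first case. \qed

\begin{thebibliography}{99}

\bibitem{Ba} M.~Batchelor, \emph{The structure of supermanifolds}, Trans. Amer. Math. Soc. \textbf{253} (1979), 329--338.

\bibitem{BH} I.~Biswas and N.~Hoffmann, \emph{Poincar\'e families of $G$-bundles on a curve}, Math. Ann. \textbf{352} (2012), 133--154.

\bibitem{BrH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CF} C.~Carmeli and R.~Fioresi, \emph{Superdistributions, analytic and algebraic super Harish-Chandra pairs}, Pacific J. Math. \textbf{263} (2013), 29--51.

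\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem{CDN} M.~Corr\^ea, R.~Donagi and S.~Noja, \emph{Supermoduli spaces are non-projected in every genus $g\ge3$}, arXiv:2610.00490.

\bibitem{DO} R.~Donagi and N.~Ott, \emph{Supermoduli space with Ramond punctures is not projected}, arXiv:2308.07957.

\bibitem{DW} R.~Donagi and E.~Witten, \emph{Supermoduli space is not projected}, in: String-Math 2012, Proc. Sympos. Pure Math. \textbf{90}, Amer. Math. Soc., 2015; arXiv:1304.7798.

\bibitem{DW2} R.~Donagi and E.~Witten, \emph{Super Atiyah classes and obstructions to splitting of supermoduli space}, arXiv:1404.6257.

\bibitem{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{Gr} P.~Green, \emph{On holomorphic graded manifolds}, Proc. Amer. Math. Soc. \textbf{85} (1982), 587--590.

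\bibitem{JM} D.~Johnson and J.~J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete Groups in Geometry and Analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{KSS} H.~Kraft, P.~Slodowy and T.~A.~Springer (eds.), \emph{Algebraische Transformationsgruppen und Invariantentheorie}, DMV Seminar \textbf{13}, Birkh\"auser, 1989; the articles by Knop--Kraft--Luna--Vust and Knop--Kraft--Vust.

\bibitem{Man} Yu.~I.~Manin, \emph{Gauge Field Theory and Complex Geometry}, Grundlehren Math. Wiss. \textbf{289}, Springer, 1988.

\bibitem{Mas} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121.

\bibitem{MOT} A.~Masuoka, T.~Oe and Y.~Takahashi, \emph{Torsors in super-symmetry}, arXiv preprint, 2021.

\bibitem{MP} A.~Mikovi\'c and R.~Picken, \emph{Super Chern--Simons theory and flat super connections on a torus}, arXiv:math-ph/0008006.

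\bibitem{PZ} R.~C.~Penner and A.~M.~Zeitlin, \emph{Decorated super-Teichm\"uller space}, J. Differential Geom. \textbf{111} (2019), 527--566.

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Ra} A.~Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Ri} R.~W.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem{Si} A.~S.~Sikora, \emph{Character varieties}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5173--5208.

\bibitem{Vi} E.~G.~Vishnyakova, \emph{On the splitting problem for complex homogeneous supermanifolds}, arXiv:1206.7017.

\bibitem{Ze} A.~M.~Zeitlin, \emph{On $GL(1|1)$ Higgs bundles}, arXiv:2512.23909.

\end{thebibliography}

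\end{document}
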